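\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Rs}{\tilde{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
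\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Torsion-free modules on normal affine surfaces]{Torsion-free modules on normal affine surfaces, their Chern classes and the cancellation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the affine domains of dimension at least two, over any field which is not real closed, whose finitely generated torsion-free modules satisfy direct-sum cancellation. They are the coordinate rings of those normal surfaces, over an algebraically closed field of characteristic zero, whose group $K_0$ injects into that of a resolution. This extends the theorems of Chase and Wiegand from smooth to singular surfaces. Over $\CC$ the condition says that a normal compactification has the same geometric genus as its resolution; in particular cancellation holds when the singularities are rational. We also prove that two torsion-free modules on a normal affine surface over an algebraically closed field become isomorphic after adding a third module exactly when they are locally isomorphic and their full sheaves have the same Chern classes. The main point is to realize rational equivalences on the resolution by endomorphisms of reflexive modules attached to normalized curves.
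\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Noetherian domain has \emph{torsion-free cancellation} if $M\oplus N\cong M'\oplus N$ implies $M\cong M'$ for all finitely generated torsion-free modules $M$, $M'$ and $N$. Dedekind domains have this property by the theorem of Steinitz, and local domains have it by a theorem of Evans~\cite{Ev}. The study of the problem in dimension two goes back to Chase~\cite{Ch}. He proved that two torsion-free $k[x,y]$-modules become isomorphic after adding a third one if and only if they are locally isomorphic, and that torsion-free cancellation holds if $k$ is algebraically closed of characteristic zero. He also found that it fails over the real numbers.

Wiegand~\cite{Wi} extended Chase's cancellation theorem to all smooth affine surfaces over an algebraically closed field of characteristic zero, and showed that in dimension one singularities are an obstruction to cancellation. On a smooth surface the bidual of a torsion-free module is projective, and one has at hand the cancellation theorem of Murthy and Swan~\cite{MS}. On a normal singular surface the bidual is only reflexive, and the local classification of reflexive modules is in general wild.

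For singular surfaces the theory is well developed when the modules are projective. Suslin's theorem~\cite{Su} on the cancellation of projective summands needs no smoothness. Krishna and Srinivas~\cite{KS} compared $K_0$ of a normal surface with $K_0$ of its resolution, and Fasel and Yakerson~\cite{FY} have recently classified vector bundles on normal affine surfaces by motivic Chern classes. Mohan Kumar~\cite{MK} proved a cancellation theorem for reflexive modules of finite projective dimension, but on a normal surface such modules are projective. Theorems in the line of Bass~\cite{Ba} ask for many local summands of a prescribed kind. To our knowledge it has remained open which singular surfaces have torsion-free cancellation, even among those with rational double points.

Here we answer this question. Our results include:
\begin{itemize}
\item the classification of the affine domains of dimension at least two with torsion-free cancellation, over every field which is not real closed,
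\item a criterion over $\CC$ in terms of the geometric genus, which gives cancellation for all surfaces with rational singularities,
\item the extension to normal affine surfaces of Chase's classification of modules up to adding a summand,
\item the determination of a reflexive module on an affine surface with rational double points by its rank and two Chern classes.
\end{itemize}

Precise statements, and the origin of the techniques that we use, are given in Section~\ref{sec:description}.

\section{Description of results}
\label{sec:description}

\subsection{Setting and notation}
All modules are finitely generated. We say that $M$ and $M'$ are \emph{locally isomorphic} if $M_x\cong M'_x$ at every closed point $x$. They are \emph{weakly isomorphic}, written $M\sim M'$, if $M\oplus N\cong M'\oplus N$ for some module $N$. When $M$ and $M'$ are torsion-free we may divide $N$ by its torsion. So torsion-free cancellation means that weakly isomorphic torsion-free modules are isomorphic.

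Except in Theorem~\ref{th:introclass} and Section~\ref{sec:class}, the field $k$ is algebraically closed and $X=\Spec A$ is an irreducible normal affine surface over $k$, with singular set $\Sigma$. We fix a projective resolution $\pi:\Rs\to X$ which is an isomorphism over $X\setminus\Sigma$, and put $E:=\pi^{-1}(\Sigma)$. The \emph{full sheaf} of an $A$-module $M$ is the vector bundle $\MM:=(\pi^*M)^{\vee\vee}$; the name is due to Esnault~\cite{Es} for reflexive $M$. Its formation commutes with direct sums. Chern classes are taken in the Chow ring of $\Rs$, and
$$\pi^*:K_0(A)\to K_0(\Rs)$$
is the pullback of vector bundles.

\subsection{The classification of modules up to weak isomorphism}
Our first result holds in any characteristic (see Theorem~\ref{th:weak}).

\begin{theorem}
Two torsion-free $A$-modules are weakly isomorphic if and only if they are locally isomorphic and their full sheaves have the same first and second Chern classes.
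\end{theorem}

The work consists in producing the summand $N$. We build it from the modules of relations among generators of the normalization of a curve in $X$. The passage between curves with generators and reflexive modules originates in the McKay correspondence of Artin and Verdier~\cite{AV}, Esnault~\cite{Es} and Wunram~\cite{Wu}. In the form used here it is due to Fern\'andez de Bobadilla and Romano-Vel\'azquez~\cite{FR}, who obtain the special modules of a Gorenstein surface as the duals of these modules of relations. We show in Proposition~\ref{prop:curve} that a function on the normalized curve, invertible above $\Sigma$, induces an endomorphism of the module of relations whose cokernel represents the divisor of the function, up to sign.

\subsection{The classification of domains with torsion-free cancellation}
In Theorem~\ref{th:cancel} we prove that, if $\pi^*$ is injective, weakly isomorphic torsion-free modules whose rank $r$ is invertible in $k$ are isomorphic. As in~\cite{Ch} and~\cite{Wi}, we normalize a determinant by extracting an $r$-th root. Since the module need not contain a projective submodule of finite colength, we work with two free submodules, and apply Bass' theorem to one of them and Suslin's theorem to the other. Together with the obstructions of Section~\ref{sec:class} this gives the main result (Theorem~\ref{th:class}).

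\begin{theorem}
\label{th:introclass}
Let $k$ be a field which is not real closed, and $A$ an affine $k$-domain of dimension at least $2$. Then $A$ has torsion-free cancellation if and only if $k$ is algebraically closed of characteristic zero, $A$ is normal of dimension $2$, and $\pi^*:K_0(A)\to K_0(\Rs)$ is injective.
\end{theorem}

We do not give a classification over real closed fields.

\subsection{Cancellation and the geometric genus}
\label{sec:introgenus}
Let $\overline{X}$ be a normal projective surface which contains $X$ as an open subset and is smooth at the points of $\overline{X}\setminus X$. Let $Y\to\overline{X}$ be the resolution extending $\pi$. The following is the complex case of Theorem~\ref{th:genus}.

\begin{theorem}
A normal complex affine surface has torsion-free cancellation if and only if $\dim H^2(\overline{X},\OO_{\overline{X}})=\dim H^2(Y,\OO_Y)$.
\end{theorem}

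To pass from $K_0$ to this condition we use a theorem of Krishna and Srinivas in one direction and Mumford's method of $2$-forms in the other. For example, for $l,m,n\geq 2$ the ring $k[x,y,z]/(x^l+y^m+z^n)$ has torsion-free cancellation over $k=\CC$ exactly when $1/l+1/m+1/n\geq 1$, while over $k=\overline{\QQ}$ it always has it.

\section{Projective modules, zero-cycles and degeneracy modules}

\subsection{Known results}
For an ideal $\mathfrak{a}$ of a ring $R$, let $E_m(R,\mathfrak{a})$ be the normal subgroup of the elementary group $E_m(R)$ generated by the elementary matrices with off-diagonal entry in $\mathfrak{a}$. A surjection $R\to R'$ induces a surjection $E_m(R,\mathfrak{a})\to E_m(R',\mathfrak{a}R')$.

\begin{theorem}
\label{th:known}
The following assertions hold.
\begin{enumerate}
\item \textup{(Evans~\cite{Ev})} Over a Noetherian local ring, weakly isomorphic modules are isomorphic.
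\item \textup{(Bass~\cite[Theorems 4.2 and 11.1]{Ba})} If $R$ is Noetherian of dimension at most $1$ and $m\geq 3$, then $E_m(R,\mathfrak{a})$ is transitive on the unimodular rows congruent to $(0,\dots,0,1)$ modulo $\mathfrak{a}$.
\item \textup{(Suslin~\cite{Su})} Over an affine algebra of dimension $d$ over an algebraically closed field, stably free modules of rank at least $d$ are free.
\item \textup{(see~\cite{Sa})} If $R$ is an affine domain over a field $K$ which is algebraically closed in $R$, then $R^*/K^*$ is finitely generated.
\end{enumerate}
\end{theorem}

For a normal quasi-projective surface $Z$, the group $\CH_0(Z)$ is the group of zero-cycles on the smooth locus, modulo divisors of rational functions on closed curves which miss the singular set. A zero-cycle $z$ on the smooth locus has a class $[z]\in K_0(Z)$.

\begin{theorem}
\label{th:cycles}
Let $Z$ be a normal quasi-projective surface over $k$.
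\begin{enumerate}
\item \textup{(Levine~\cite{Le}, see also~\cite[\S1.1]{Mo})} The map $z\mapsto[z]$ induces an injection $\CH_0(Z)\to K_0(Z)$. If $Z$ is smooth, the total Chern class of $[z]$ is $1-z$ \textup{(\cite[Example 15.3.1]{Fu})}.
\item \textup{(Moving lemma)} Let $Z$ be smooth and $W\subsetneq Z$ closed. A zero-cycle supported in $Z\setminus W$ and trivial in $\CH_0(Z)$ is a sum of cycles $\nu_*\dv(f)$. Here $\nu:C\to Z$ is a finite morphism from a smooth irreducible curve, $\nu(C)\not\subset W$, and $f\in k(C)^*$ has neither zeros nor poles on $\nu^{-1}(W)$.
\item \textup{(Krishna and Srinivas~\cite[Theorem 1.3]{KS})} If $Z$ is projective over $\CC$, and a resolution $Z'\to Z$ satisfies $\dim H^2(Z,\OO_Z)=\dim H^2(Z',\OO_{Z'})$, then $\CH_0(Z)\to\CH_0(Z')$ is an isomorphism.
\item \textup{(\cite[Theorem 1.2]{KS})} If $Z=\Spec\bigoplus_{n\geq0}R_n$ with $R_0=k=\overline{\QQ}$, then $\CH_0(Z)=0$.
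\end{enumerate}
\end{theorem}

Assertion (2) is the injectivity on $H_0$ in the moving lemma for Bloch's cycle complex~\cite[Theorem 1.10]{KL}, applied to the components of $W$. The curves $C$ are the normalizations of the closures in $Z\times\mathbb{P}^1$ of the components of a chain bounding the zero-cycle.

\subsection{Degeneracy modules of homomorphisms}
Let $S\subset X$ be a finite non-empty set of closed points containing $\Sigma$. A module $T$ whose support misses $S$ has finite projective dimension. So it has a class $[T]\in K_0(A)$, which is additive in exact sequences.

\begin{definition}
Let $M$ and $M'$ be torsion-free modules which are locally free outside $S$. A homomorphism $u:M'\to M$ is \emph{$S$-regular} if it is an isomorphism at every point of $S$. Its \emph{degeneracy module} is $T_u:=\coker u$.
\end{definition}

We borrow the name from~\cite{FR}, where $M'$ is free. An $S$-regular homomorphism is injective. Its degeneracy module is supported outside $S$ and has projective dimension at most $1$.

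\begin{lemma}
\label{lem:deg}
Let $M$ and $M'$ be as in the previous definition.
\begin{enumerate}
\item If $M$ and $M'$ are locally isomorphic, there is an $S$-regular homomorphism $u:M'\to M$.
\item Let $u$ be $S$-regular, and let $0\to Q\xrightarrow{\theta}P\to T_u\to0$ be any projective resolution. There is $\varphi:M\to P$ such that $(\varphi,\theta):M\oplus Q\to P$ is surjective with kernel isomorphic to $M'$. In particular
\begin{equation}
\label{eq:exchange}
M\oplus Q\cong M'\oplus P\qquad\text{and}\qquad \pi^*[T_u]=[\MM]-[\MM'].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the usual argument of Roiter's lemma. By the Chinese Remainder Theorem there is $u$ which, at each $x\in S$, is congruent to an isomorphism modulo $\mm_x\Hom(M'_x,M_x)$. It is surjective at $x$ by Nakayama's Lemma, and injective because the modules are torsion-free of equal rank.

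For the second, the map $\Hom(M,P)\to\Hom(M,T_u)$ is surjective: at points of $S$ its target vanishes, and at the other points $M$ is free. Let $\varphi$ lift the quotient map. Then $(\varphi,\theta)$ is surjective, and the first projection identifies its kernel with $\varphi^{-1}(\theta(Q))=u(M')$. The surjection splits. Taking full sheaves in the resulting isomorphism gives the last equality.
\end{proof}

\section{The classification of torsion-free modules up to weak isomorphism}

Let $H\subset K_0(A)$ be the subgroup of the classes $[P_1]-[Q_1]$, where $P_1,Q_1$ are projective and $P_1\oplus N_1\cong Q_1\oplus N_1$ for some reflexive module $N_1$. If $[P]-[Q]$ is any other expression of this class, then $P\oplus N\cong Q\oplus N$ for the reflexive module $N=Q_1\oplus N_1\oplus A^n$ with $n$ large.

\subsection{The reflexive module of a curve}

\begin{proposition}
\label{prop:curve}
Let $\nu:\Spec B\to X$ be a finite morphism from a smooth irreducible curve, and let $f\in B$ be a non-zero function without zeros on $\nu^{-1}(S)$. Then $[\nu_*\dv(f)]$ belongs to $H$.
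\end{proposition}
\begin{proof}
A system of generators of $B$ as an $A$-module gives an exact sequence
\begin{equation}
\label{eq:relations}
0\to N\to A^r\to B\to 0.
\end{equation}
The ring $A$ is Cohen-Macaulay, and $B$ has depth $1$ at the closed points of its support. So $N$ has depth $2$ at every closed point. Hence it is reflexive, and locally free outside $\Sigma$.

We claim that multiplication by $f$ lifts to an endomorphism $\Theta$ of $A^r$ which is invertible at every $x\in S$. Write $A_x^r=F_0\oplus F_1$, where $F_0\to B_x$ is a minimal free cover and $F_1$ maps to zero. Since $f$ is an automorphism of $B_x$, any lifting to $F_0$ is an automorphism. Extending it by the identity of $F_1$ we get an invertible lifting $\Theta_x$. The global liftings form a coset of $\Hom(A^r,N)$, and the local ones form the corresponding coset of $\Hom(A^r,N)_x$. By the Chinese Remainder Theorem some global lifting $\Theta$ is congruent to $\Theta_x$ modulo $\mm_x$ for all $x\in S$. This proves the claim.

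Let $u:N\to N$ be the restriction of $\Theta$. The maps $\Theta$ and $f$ are injective, so the Snake Lemma applied to~\eqref{eq:relations} yields
$$0\to\coker u\to\coker\Theta\to B/fB\to0.$$
Thus $u$ is $S$-regular. Since $[\coker\Theta]=[A^r]-[A^r]=0$, we have
$$[T_u]=-[B/fB]=-[\nu_*\dv(f)].$$
Finally~\eqref{eq:exchange}, for $M=M'=N$, shows that $[T_u]\in H$.
\end{proof}

\subsection{The kernel of the pullback to the resolution}

\begin{proposition}
\label{prop:kernel}
For $\xi\in K_0(A)$ the following conditions are equivalent:
\begin{enumerate}
\item $\xi\in H$;
\item $\pi^*\xi=0$;
\item $\xi$ has rank $0$ and $c_1(\pi^*\xi)=c_2(\pi^*\xi)=0$;
\item $\xi=[z]$ for a zero-cycle $z$ on $X\setminus S$ which is trivial in $\CH_0(\Rs)$.
\end{enumerate}
In particular the kernel of $\pi^*$ does not depend on the resolution.
\end{proposition}
\begin{proof}
Taking full sheaves shows that (1) implies (2), which obviously implies (3).

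Assume (3), and write $\xi=[P]-[A^n]$ with $P$ of rank $n$. The line bundle $\pi^*\det P$ is trivial. Since $\pi_*\OO_{\Rs}=\OO_X$, the projection formula gives $\det P\cong A$. Choose an $S$-regular map $u:A^n\to P$. Its determinant is a function $a\in A$ without zeros on $S$, and $\xi=[T_u]=[T_u]-[A/aA]$. The modules $T_u$ and $A/aA$ have the same length at every prime of height one. If we filter both by cyclic modules $A/\mathfrak{p}$, the one-dimensional factors cancel. So $\xi=[z]$ for a zero-cycle $z$ on $X\setminus S$. By Theorem~\ref{th:cycles}~(1) we have $z=-c_2(\pi^*\xi)=0$ in $\CH_0(\Rs)$, which is (4).

Assume (4), and apply the moving lemma to $z$ and $W=\pi^{-1}(S)$. For each of the resulting pairs $(\nu:C\to\Rs,f)$ the morphism $\pi\circ\nu$ is proper and non-constant, hence finite. So $C=\Spec B$ is affine. We can write $f=f_1/f_2$, where $f_1,f_2\in B$ have no zeros above $S$. Proposition~\ref{prop:curve} applied to $f_1$ and $f_2$ gives (1).
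\end{proof}

\begin{theorem}
\label{th:weak}
For torsion-free $A$-modules $M$ and $M'$ the following conditions are equivalent:
\begin{enumerate}
\item $M\sim M'$;
\item $M$ and $M'$ are locally isomorphic, and $[\MM]=[\MM']$ in $K_0(\Rs)$;
\item $M$ and $M'$ are locally isomorphic, and $c_i(\MM)=c_i(\MM')$ for $i=1,2$;
\item $M\oplus N\cong M'\oplus N$ for a reflexive module $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies (2) by Theorem~\ref{th:known}~(1) and the additivity of full sheaves. It is clear that (2) implies (3), and that (4) implies (1).

Assume (3). As $A$ is normal, we may choose $S$ so that $M$ and $M'$ are locally free outside it. Lemma~\ref{lem:deg} gives $M\oplus Q\cong M'\oplus P$ for projective modules $P$ and $Q$ of equal rank. The class $\pi^*([P]-[Q])=[\MM]-[\MM']$ has total Chern class $1$. By Proposition~\ref{prop:kernel} there is a reflexive $N_0$ with $P\oplus N_0\cong Q\oplus N_0$. Then (4) holds for $N=Q\oplus N_0$.
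\end{proof}

\section{The cancellation theorem}

\subsection{Surjections which are congruent to a projection}
\label{sec:two}
Let $M$ be a torsion-free module of rank $r\geq1$. We choose two free submodules $F,F'\subset M$ of rank $r$ and non-zero functions $g,g'\in A$ such that
$$gM\subset F,\qquad g'M\subset F',$$
and such that the zero set $S$ of $I:=(g,g')$ is finite, non-empty and contains $\Sigma$.

This is possible. Fix a finite non-empty set $S_0\supset\Sigma$, take any $F$, and take $g$ vanishing on $S_0$. The semilocalization of $A$ at the minimal primes of $g$ is a principal ideal domain, so $M$ becomes free over it. This provides $F'$, and a function $g'$ outside those primes. By prime avoidance we can multiply $g'$ by a function which vanishes on $S_0$ and lies outside them too. Notice that $M$ is locally free outside $S$.

We will use the following observation, and its analogue for $F'$ and $g'$.

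\begin{lemma}
\label{lem:extend}
An automorphism $\sigma$ of $F\oplus A^n$ congruent to the identity modulo $g$ extends to an automorphism of $M\oplus A^n$.
\end{lemma}
\begin{proof}
If $\sigma=\Id+g\tau$, the extension is $w\mapsto w+\tau(gw)$. The same applies to $\sigma^{-1}$, and the two extensions are mutually inverse because $M$ is torsion-free.
\end{proof}

\begin{proposition}
\label{prop:relative}
Suppose that $r\geq2$. Let $\Phi=(\varphi,\theta):M\oplus A^n\to A^n$ be a surjection such that $\theta\equiv\Id$ modulo $I$. Then $\ker\Phi\cong M$.
\end{proposition}
\begin{proof}
We compose $\Phi$ with automorphisms of $M\oplus A^n$ until it becomes the projection $\pr=(0,\Id)$. Composing with $(m,v)\mapsto(m,v-\varphi(m))$ has the effect
\begin{equation}
\label{eq:transvection}
(\varphi,\theta)\longmapsto((\Id-\theta)\varphi,\theta).
\end{equation}

\textsc{Step 1}: \emph{reduction to the case $\theta\equiv\Id$ modulo $g$}. After applying~\eqref{eq:transvection} we have $\varphi(M)\subset IA^n$. Put $R:=A/gA$ and $\mathfrak{a}:=g'R=IR$. Restricting $\Phi$ to $F'\oplus A^n$ and reducing modulo $g$ we get a matrix $\Psi:R^{r+n}\to R^n$ congruent to $\pr$ modulo $\mathfrak{a}$. It is surjective: where $g'$ vanishes this follows from the congruence, and elsewhere $F'$ equals $M$.

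We claim that for any such matrix there is $\varepsilon\in E_{r+n}(R,\mathfrak{a})$ with $\Psi\varepsilon=\pr$. We use induction on $n$, the case $n=0$ being empty. For $n\geq 1$ we have $r+n\geq3$ and $\dim R=1$. By Theorem~\ref{th:known}~(2) we may assume that the last row of $\Psi$ is $(0,\dots,0,1)$. Deleting the last row and column leaves a surjective matrix congruent to $\pr$, which by induction may be assumed equal to $\pr$. The first $n-1$ entries of the last column lie in $\mathfrak{a}$, and are cleared by column operations with coefficients in $\mathfrak{a}$. This proves the claim.

Lift $\varepsilon$ to $E_{r+n}(A,g'A)$ and extend it to $M\oplus A^n$ by Lemma~\ref{lem:extend}. After composing $\Phi$ with it we have $\theta\equiv\Id$ modulo $g$.

\textsc{Step 2}: \emph{the case $\theta\equiv\Id$ modulo $g$}. Applying~\eqref{eq:transvection} again we get $\varphi(M)\subset gA^n$. The restriction $\Phi_F$ of $\Phi$ to $F\oplus A^n$ is then congruent to $\pr$ modulo $g$. It is surjective, for the same reason as above. Consider the double ring
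$$D:=\{(a,b)\in A\times A:\ a-b\in gA\}.$$
It is finite over the diagonal copy of $A$, so it is an affine $k$-algebra of dimension $2$. The pair $(\Phi_F,\pr)$ is a matrix $D^{r+n}\to D^n$. It is surjective because $\Spec D$ is the union of two copies of $X$. Its kernel is stably free of rank $r\geq2$, hence free by Theorem~\ref{th:known}~(3).

Therefore there is $(\sigma_1,\sigma_2)\in GL_{r+n}(D)$ with $\Phi_F\sigma_1=\pr$ and $\pr\,\sigma_2=\pr$. The matrix $\sigma:=\sigma_1\sigma_2^{-1}$ is congruent to the identity modulo $g$ and satisfies $\Phi_F\sigma=\pr$. It extends to $M\oplus A^n$ by Lemma~\ref{lem:extend}. The maps $\Phi\sigma$ and $\pr$ agree on $F\oplus A^n$, and so they are equal.
\end{proof}

\subsection{The normalization of the determinant}

\begin{theorem}
\label{th:cancel}
Suppose that $\pi^*:K_0(A)\to K_0(\Rs)$ is injective. Let $M$ and $M'$ be weakly isomorphic torsion-free modules whose rank $r$ is invertible in $k$. Then $M\cong M'$.
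\end{theorem}
\begin{proof}
Take $I$ and $S$ as in Section~\ref{sec:two}. By Theorem~\ref{th:weak} the modules are locally isomorphic and $[\MM]=[\MM']$. So there is an $S$-regular map $u:M'\to M$, and \emph{every} such map satisfies $[T_u]=0$, by~\eqref{eq:exchange} and the injectivity of $\pi^*$. The two terms of a projective resolution of $T_u$ are then stably isomorphic. Adding the same projective module to both we obtain a resolution
$$0\to A^n\xrightarrow{\ \theta\ }A^n\to T_u\to0,\qquad n\geq1.$$
The function $a:=\det\theta$ generates the Fitting ideal $\Fitt_0(T_u)$, and has no zeros on $S$. If $r=1$, one checks at each point that $u(M')=aM$, and we are done. Assume $r\geq2$.

The algebra $A/I$ is Artinian, $k$ is algebraically closed and $r$ is invertible. So every unit of $A/I$ is an $r$-th power, and there is $b\in A$ with $b^ra\equiv1$ modulo $I$. The map $bu$ is again $S$-regular, and
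$$\Fitt_0(T_{bu})=b^r\Fitt_0(T_u).$$
Indeed, at points of $S$ both sides are the unit ideal, and at the other points $u$ is an $r\times r$ matrix.

Hence $T_{bu}$ is resolved by a square matrix $\theta_1$ whose determinant is $b^ra$ times a unit of $A$. Rescaling one column we get $\det\theta_1\equiv1$ modulo $I$. Over $A/I$ a matrix of determinant $1$ is a product of elementary matrices, and so it lifts to an invertible matrix over $A$. After a change of basis of the source we may therefore assume that $\theta_1\equiv\Id$ modulo $I$. By Lemma~\ref{lem:deg}~(2) the module $M'$ is the kernel of a surjection $(\varphi,\theta_1)$. Proposition~\ref{prop:relative} gives $M'\cong M$.
\end{proof}

\section{Classification of affine domains with torsion-free cancellation}
\label{sec:class}

In this section $A$ is any affine domain over a field $k$, and $\tilde{A}$ is its normalization. The obstructions below come from twisting a module by a unit of an Artinian quotient, a method which goes back to~\cite{Ch} and~\cite{Wi}.

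\subsection{The ground field}

\begin{lemma}
\label{lem:units}
Let $A$ be normal of dimension at least $2$, with torsion-free cancellation. Let $\mm_1,\dots,\mm_n$ be distinct maximal ideals at which $A$ is regular, and put $R:=\prod_iA/\mm_i^2$. Then $A^*\to R^*/(R^*)^r$ is surjective for every $r\geq2$.
\end{lemma}
\begin{proof}
Let $s_i,t_i$ be part of a regular system of parameters at $\mm_i$, and put $\Lambda:=\prod_iA/\mm_i^{2r}$, a quotient of $A$. Let $v\in\Lambda^r$ be the vector whose component at $\mm_i$ is
$$(s_i^{2r-2},\ s_i^{2r-4}t_i^2,\ \dots,\ t_i^{2r-2}).$$
These monomials have no syzygies of degree $0$ or $1$ in the associated graded ring. Hence any relation $\sum_jc_jv_j=0$ in $\Lambda$ has all its coefficients in the kernel of $\Lambda\to R$.

Given $\lambda\in\Lambda^*$, put $\Delta:=\mathrm{diag}(\lambda,1,\dots,1)$. Let $M,M'\subset A^r$ be the preimages of $\Lambda v$ and $\Lambda\Delta v$. The matrix $\mathrm{diag}(\lambda,1,\dots,1,\lambda^{-1})$ belongs to $E_{r+1}(\Lambda)$, and a lifting to $E_{r+1}(A)$ maps $M\oplus A$ onto $M'\oplus A$. By hypothesis there is an isomorphism $M\to M'$. Both modules have bidual $A^r$, so it is induced by some $\sigma\in GL_r(A)$. Then $\Delta^{-1}\sigma v=cv$ for some $c\in\Lambda$. By the first paragraph $\Delta^{-1}\sigma=c\cdot\Id$ over $R$. Taking determinants, $\lambda=c^{-r}\det\sigma$ in $R^*$.
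\end{proof}

\begin{proposition}
\label{prop:field}
If $A$ has dimension at least $2$ and torsion-free cancellation, then $k$ is either real closed, or algebraically closed of characteristic zero.
\end{proposition}
\begin{proof}
An $A$-linear map between torsion-free $\tilde{A}$-modules is $\tilde{A}$-linear. So $\tilde{A}$ has torsion-free cancellation, and we may assume that $A$ is normal. The algebraic closure of $k$ in $A$ is finite over $k$, and by the Artin-Schreier Theorem we may replace $k$ by it. Then $A^*/k^*$ is generated by a finite number $\rho$ of elements. We will apply Lemma~\ref{lem:units} with $n=\rho+2$.

Suppose that $k$ has characteristic $p>0$. Choose any $n$ regular closed points, put $R_i:=A/\mm_i^2$, and let $R_i'$ be the $k$-subalgebra generated by the $p$-th powers. We have $R_i'\neq R_i$, since otherwise $\Omega^1_{R_i/k}=0$ and $R_i$ would be reduced. A local ring is generated by its units, so $R_i^*/(R_i')^*$ is a non-trivial group of exponent $p$. By the lemma for $r=p$, the product of these $n$ groups is a quotient of $A^*/k^*$. This is impossible because $n>\rho$.

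So $k$ has characteristic zero. Fix a Noether normalization $k[t_1,\dots,t_d]\subset A$, and let $A$ be generated by $\delta$ elements as a module over it.

\textsc{Claim}. \emph{For every finite extension $k'$ of $k$ and every $r\geq 2$, the elements of $G:=k'^*/(k'^*)^r$ have order at most $\delta$.}

Write $k'=k(\alpha)$. The points $(\alpha+a_1,a_2,\dots,a_d)$ with $a_j\in k$ give a dense set of closed points of $\mathbb{A}^d_k$ with residue field $k'$. Above them we can find $n$ regular closed points of $\Spec A$ whose residue fields have the same degree $e\leq\delta$ over $k'$. The norms of these extensions define a homomorphism from $R^*$ to the quotient of $G^n$ by the diagonal. It is trivial on $k^*$ and on $r$-th powers, so by the lemma its image is a finite group generated by $\rho$ elements. This image contains a product of $n-1>\rho$ copies of the group of $e$-th powers in $G$. Hence the latter group is trivial, and the claim follows.

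Suppose now that $k$ is neither real closed nor algebraically closed. By the Artin-Schreier Theorem its absolute Galois group is infinite, and its finite subgroups have order at most $2$. It is not a torsion group, for then it would be abelian of exponent $2$ and would contain a subgroup of order $4$. So it contains an infinite procyclic group, and therefore a closed subgroup isomorphic to $\ZZ_\ell$ for some prime $\ell$. Let $r>\delta$ be a power of $\ell$. The elements of this subgroup which fix the $r$-th roots of unity form again a copy of $\ZZ_\ell$; let $L$ be its fixed field. By Kummer theory some $c\in L$ has order $r$ in $L^*/(L^*)^r$. This contradicts the claim for $k'=k(c)$.
\end{proof}

\subsection{Normality and dimension}

\begin{proposition}
\label{prop:normal}
If $k$ is algebraically closed and $A$ has torsion-free cancellation, then $A$ is normal of dimension at most $2$.
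\end{proposition}
\begin{proof}
Suppose that $A\neq\tilde{A}$. Let $B$ be a maximal proper $A$-subalgebra of $\tilde{A}$, and $\nn$ a maximal ideal of $B$ in the support of $\tilde{A}/B$. By Nakayama's Lemma the subalgebra $B+\nn\tilde{A}$ is proper. So it equals $B$, and $\nn\tilde{A}=\nn$. Thus $B$ is the preimage of $k$ in the finite algebra $R:=\tilde{A}/\nn\neq k$.

The group $R^*/k^*$ maps onto $k^*$ or onto the additive group of $k$, so it is not finitely generated. By Theorem~\ref{th:known}~(4) some $\lambda\in R^*$ is not the image of a unit of $\tilde{A}$. Let $L\subset\tilde{A}$ be the preimage of $k\lambda$. A lifting of $\mathrm{diag}(\lambda,\lambda^{-1})$ to $E_2(\tilde{A})$ gives
\begin{equation}
\label{eq:nonnormal}
B\oplus\tilde{A}\cong L\oplus\tilde{A}.
\end{equation}
An isomorphism $B\to L$ would be multiplication by some $c\in L$ with $c\tilde{A}=L\tilde{A}=\tilde{A}$, against the choice of $\lambda$. So cancellation fails.

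Suppose now that $A$ is normal of dimension at least $3$. Blow up a smooth closed point, and take an irreducible curve through two points of the exceptional divisor and one point outside it. Its image is a non-normal curve $\Spec A/\mathfrak{p}$. Apply the previous construction to $A/\mathfrak{p}$. Write $B$, $L$ and the normalization of $A/\mathfrak{p}$ as quotients of $A^n$, with kernels $M$, $M'$ and $N$. By~\eqref{eq:nonnormal} and Schanuel's Lemma,
$$M\oplus N\oplus A^{2n}\cong M'\oplus N\oplus A^{2n}.$$
As $\mathfrak{p}$ has height at least $2$, we have $M^{\vee\vee}/M\cong B$ and $M'^{\vee\vee}/M'\cong L$. Hence $M\not\cong M'$.
\end{proof}

\begin{theorem}
\label{th:class}
Let $k$ be a field which is not real closed, and $A$ an affine $k$-domain of dimension at least $2$. Then $A$ has torsion-free cancellation if and only if the following three conditions hold:
\begin{enumerate}
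\item $k$ is algebraically closed of characteristic zero;
\item $A$ is normal of dimension $2$;
\item $\pi^*:K_0(A)\to K_0(\Rs)$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Theorem~\ref{th:cancel}. The first two are necessary by Propositions~\ref{prop:field} and~\ref{prop:normal}. If they hold and $[P]-[A^n]$ is a non-zero element of $\ker\pi^*$, then $P\not\cong A^n$, while $P\sim A^n$ by Proposition~\ref{prop:kernel}.
\end{proof}

\section{Cancellation and the geometric genus}

We return to a normal affine surface $X$, and assume that $k$ is algebraically closed of characteristic zero.

\subsection{The criterion}
Let $Y\to\overline{X}$ be as in Section~\ref{sec:introgenus}. The Leray spectral sequence gives the exact sequence
\begin{equation}
\label{eq:leray}
H^1(Y,\OO_Y)\to H^1(\Rs,\OO_{\Rs})\to H^2(\overline{X},\OO_{\overline{X}})\to H^2(Y,\OO_Y)\to0.
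\end{equation}
By Serre duality the last two terms are dual to the spaces of regular $2$-forms on $Y\setminus E$ and on $Y$. So they have the same dimension if and only if the following condition holds.

\begin{definition}
The surface $X$ satisfies the \emph{Extension Condition} if every regular $2$-form on $Y\setminus E$ is regular on $Y$.
\end{definition}

\begin{theorem}
\label{th:genus}
If $X$ satisfies the Extension Condition, then $A$ has torsion-free cancellation. The converse holds if $k$ has infinite transcendence degree over $\QQ$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:class} we have to compare the Extension Condition with the injectivity of $\pi^*$.

\textsc{Part 1}. Assume the Extension Condition. By Proposition~\ref{prop:kernel}, an element of $\ker\pi^*$ is the class of a zero-cycle $z$ on $X\setminus\Sigma$ which is trivial in $\CH_0(\Rs)$. There is a cycle $z'$ on $Y\setminus\Rs$ such that $z+z'$ is trivial in $\CH_0(Y)$. If $k=\CC$, it is trivial in $\CH_0(\overline{X})$ by Theorem~\ref{th:cycles}~(3), and restricting to $X$ we get $[z]=0$.

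In general, all the data, including the rational equivalence, are defined over a countable algebraically closed subfield $k_1$, which we embed in $\CC$. Let $A_1$ be the corresponding model of $A$. The Extension Condition is invariant under field extension, so the class of $z$ vanishes in $K_0(A_1\otimes_{k_1}\CC)$. Then it vanishes in $K_0(A_1\otimes_{k_1}R)$ for a finitely generated subalgebra $R\subset\CC$. Specializing at a $k_1$-point of $R$, it vanishes in $K_0(A_1)$, and hence in $K_0(A)$.

\textsc{Part 2}. For the converse we adapt Mumford's argument~\cite{Mu}; for the use of absolute differentials in the case of cones see Srinivas~\cite{Sr}. Let $\omega$ be a regular $2$-form on $Y\setminus E$ with a pole of order $m\geq1$ along a component $E_1$ of $E$. Choose an algebraically closed subfield $k_0$, of finite transcendence degree, over which $Y$, $\Rs$, the components of $E$ and $\omega$ are defined. We regard $\omega$ as a form on the model $Y_0$ of $Y$ over $k_0$.

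A closed point $p$ of $Y\setminus E$ gives a $k_0$-morphism $p:\Spec k\to Y_0$. Define
$$w(p):=p^*\omega\in\Omega^2_{k/k_0},$$
and extend $w$ linearly to zero-cycles. It vanishes at the points of $Y\setminus\Rs$, since they lie on a curve defined over $k_0$.

Let $\nu:C\to Y$ be a finite morphism from a smooth irreducible projective curve over $k$, with $\nu(C)\not\subset E$, and put $L:=k(C)$. The exact sequence $0\to\Omega^1_{k/k_0}\otimes_kL\to\Omega^1_{L/k_0}\to\Omega^1_{L/k}\to0$ induces a map $\Omega^3_{L/k_0}\to\Omega^2_{k/k_0}\otimes_k\Omega^1_{L/k}$. Composing it with the usual residue at a closed point $q\in C$ we obtain
$$\Res_q:\Omega^3_{L/k_0}\to\Omega^2_{k/k_0},$$
and $\sum_q\Res_q=0$ by the Residue Theorem. Let $f\in L^*$. If $\nu(q)\notin E$, the form $\nu^*\omega\in\Omega^2_{L/k_0}$ is regular at $q$, and $\Res_q(\nu^*\omega\wedge df/f)=\ord_q(f)\,w(\nu(q))$. Therefore, if $f$ has neither zeros nor poles above $E$,
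\begin{equation}
\label{eq:reciprocity}
w(\nu_*\dv(f))=-\sum_{\nu(q)\in E}\Res_q\Big(\nu^*\omega\wedge\frac{df}{f}\Big).
\end{equation}
A closed curve in $X$ which misses $\Sigma$ has a closure in $Y$ which misses $E$. So by~\eqref{eq:reciprocity} the map $w$ factors through $\CH_0(X)$.

Choose rational functions $s,t$ on $Y_0$ such that $t$ has order $1$ along $E_1$ and $s$ restricts to a non-constant function on $E_1$. Then $\omega=h\,t^{-m}ds\wedge dt$, where $h$ is a unit at the generic point of $E_1$. Let $y\in E_1$ be a closed point which is generic over $k_0$. The element $\alpha:=s(y)$ is transcendental over $k_0$, and $s-\alpha,t$ are local coordinates at $y$. Let $C$ be the normalization of the component of $\{s=\alpha\}$ through $y$, and $q_0\in C$ the point above $y$.

Take $\beta\in k$ transcendental over $k_0(\alpha)$, and put $f_0:=1+\beta t^{m-1}$, a unit at $q_0$. On $C$ we have
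$$\nu^*\omega\wedge\frac{df_0}{f_0}=-\frac{h}{f_0}\,d\alpha\wedge d\beta\wedge\frac{dt}{t},$$
whose residue at $q_0$ is not zero. By approximation there is $f\in L^*$ such that $f/f_0-1$ vanishes to high order at $q_0$, and $f-1$ vanishes to high order at the other points above $E$. Then the right hand side of~\eqref{eq:reciprocity} is not zero.

Let $z$ be the restriction of $\nu_*\dv(f)$ to $\Rs$. It is supported outside $E$ and trivial in $\CH_0(\Rs)$, so $\pi^*[z]=0$. Since $w(z)\neq0$, it is non-trivial in $\CH_0(X)$. By Theorem~\ref{th:cycles}~(1) we conclude that $[z]\neq0$ in $K_0(A)$.
\end{proof}

\subsection{Rational singularities}

\begin{corollary}
\label{cor:rational}
If $X$ has rational singularities, then $A$ has torsion-free cancellation, and a torsion-free module is determined by its localizations and the Chern classes of its full sheaf. If $k=\CC$ and $H^1(Y,\OO_Y)=0$, torsion-free cancellation holds only if the singularities are rational.
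\end{corollary}
\begin{proof}
The singularities are rational exactly when $H^1(\Rs,\OO_{\Rs})=0$. Apply the sequence~\eqref{eq:leray} and Theorems~\ref{th:genus} and~\ref{th:weak}.
\end{proof}

\begin{corollary}
Suppose that $X$ has only rational double points and that $\pi$ is the minimal resolution. Two reflexive $A$-modules are isomorphic if and only if their full sheaves have the same rank and Chern classes.
\end{corollary}
\begin{proof}
By Artin and Verdier~\cite{AV}, a reflexive module over a complete rational double point is determined by its rank and the degrees of its full sheaf on the exceptional curves. Modules over a Noetherian local ring with isomorphic completions are isomorphic. So two modules with the same invariants are locally isomorphic, and Corollary~\ref{cor:rational} applies.
\end{proof}

\subsection{Graded domains}
Suppose that $A=\bigoplus_{n\geq0}A_n$ is graded with $A_0=k$. The module $\omega_A$ of regular $2$-forms on $X\setminus\Sigma$ is graded, and its lowest degree is $-a(A)$, where $a(A)$ is the $a$-invariant.

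\begin{corollary}
\label{cor:graded}
If $k=\CC$, the graded domain $A$ has torsion-free cancellation if and only if $a(A)\leq0$. If $k=\overline{\QQ}$, it always has torsion-free cancellation.
\end{corollary}
\begin{proof}
The second assertion follows from Theorem~\ref{th:cycles}~(4), Proposition~\ref{prop:kernel} and Theorem~\ref{th:class}.

For the first, after rescaling the grading the function field is $K(\tau)$, where $K$ is the function field of the curve $\Proj A$ and $\tau$ is homogeneous of degree $1$. Let $w$ be a variable of degree $1$. Along its divisor at infinity the compactification $\Proj A[w]$ has only cyclic quotient singularities. These are rational, so they impose no conditions on $2$-forms. Hence the regular $2$-forms on $Y\setminus E$ are the elements of $\omega_A$ without a pole along that divisor, and they form a graded subspace.

A form of degree $n$ is written as $\tau^{n-1}\eta\wedge d\tau$ with $\eta\in\Omega^1_{K/k}$. It has order $-n-1$ at infinity, so the subspace is $(\omega_A)_{<0}$. It has order $n-1$ for the divisorial valuation $\ord_\tau$, so for $n<0$ it is not regular on $Y$. Thus the Extension Condition means $(\omega_A)_{<0}=0$.
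\end{proof}

\begin{example}
For $l,m,n\geq2$, the $a$-invariant of $k[x,y,z]/(x^l+y^m+z^n)$ has the sign of $1-1/l-1/m-1/n$. This proves the assertion at the end of Section~\ref{sec:introgenus}. In particular the cone $x^3+y^3+z^3=0$ has torsion-free cancellation over $\CC$, although its singularity is not rational.

The surface $x^3+y^3+z^3+x^4=0$ has a single singular point, which is analytically isomorphic to the vertex of that cone. Projection from this point shows that the surface is rational, so $H^1(Y,\OO_Y)=0$. By Corollary~\ref{cor:rational} it does not have torsion-free cancellation over $\CC$. So the property is not determined by the analytic types of the singularities.
\end{example}

\end{document}
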